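# A pigeonhole proof of the Pivato–Yassawi theorem on linear cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pivato and Yassawi proved that every nontrivial linear cellular automaton on $(\mathbb Z/p)^{\mathbb Z^D}$ is diffusive in density, and therefore drives every harmonically mixing measure to Haar measure along a set of times of density one. We give a short proof in all dimensions at once. It rests on one observation: $K$ fixed coefficients of the polynomial $gf^n$ determine $n$ modulo $p^K$, so $gf^n$ can rarely be sparse. The proof also gives a single set of times that works for all automata and all measures, and that omits only $N^{o(1)}$ integers up to $N$.

## 1. The theorem

Fix a prime $p$ and an integer $D\ge1$. Let $X=\mathbb F_p^{\mathbb Z^D}$, with Haar (uniform product) measure $\lambda$. Let $\Lambda=\mathbb F_p[x_1^{\pm1},\dots,x_D^{\pm1}]$. We write elements of $\Lambda$ as $h=\sum_{u\in\mathbb Z^D}h_ux^u$, and $|h|$ denotes the number of nonzero coefficients of $h$.

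A *linear cellular automaton* is a map $F:X\to X$ of the form
$$(Fa)_v=\sum_u f_u\,a_{v+u},\qquad f\in\Lambda .$$
It is *nontrivial* if $|f|\ge2$. The characters of $X$ are the functions
$$\chi_g(a)=\exp\Big(\frac{2\pi i}{p}\sum_v g_va_v\Big),\qquad g\in\Lambda ,$$
and the *rank* of $\chi_g$ is $|g|$. Substituting the first formula into the second gives $\chi_g\circ F=\chi_{gf}$. Hence
$$\chi_g\circ F^n=\chi_{gf^n}.\tag{1}$$

For a probability measure $\mu$ on $X$, put $\hat\mu(g)=\int\chi_g\,d\mu$. The measure is *harmonically mixing* if $\hat\mu(g)\to0$ as $|g|\to\infty$. It need not be shift-invariant.

**Theorem 1.** *There is a set $J$ of positive integers, depending only on $p$ and $D$, which omits only $N^{o(1)}$ integers in $[1,N]$ and has the following properties for every nontrivial linear cellular automaton $F$ on $X$.*

**(a)** *For every nontrivial character $\chi$, $\operatorname{rank}(\chi\circ F^n)\to\infty$ as $n\to\infty$ in $J$.*

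**(b)** *For every harmonically mixing $\mu$, $F^n\mu\to\lambda$ in the weak-star topology as $n\to\infty$ in $J$. Consequently $\frac1N\sum_{n=1}^NF^n\mu\to\lambda$. The same holds for every affine automaton $G(a)=Fa+b$, where $b$ is a constant configuration.*

In particular, $J$ has density one. So (a) contains the main theorem of Pivato and Yassawi [1, Theorem 15], which says that $F$ is *diffusive in density*. Part (b) contains the consequence they draw from it through [1, Theorem 12 and Proposition 14].

### Previous proofs

Cesàro convergence to Haar measure was first proved for addition modulo 2 by Miyamoto [5] and Lind [6]. Ferrari, Maass, Martínez and Ney [7] treated two-term rules. The following approaches go beyond such rules.

* The original proof [1, §5] writes $f$ in nested form and expands $f^n$ by Lucas' theorem. It uses the ergodic theorem to find many long blocks of zeros in the base-$p$ expansion of $n$, and then excludes cancellation by tracking carries. It takes three lemmas and seven claims. The sequel [2] reduces the alphabet $\mathbb Z/m$ to this theorem and extends the method to other alphabets.
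* In [3], Pivato and Yassawi prove a stronger property, dispersion, for the subclass of "bipartite" automata. They use Lucas' theorem, blocks of zeros and the law of large numbers.
* Hellouin de Menibus, Salo and Theyssier [4] prove the more general result that an abelian cellular automaton randomizes in density exactly when it has no soliton. They replace binomial coefficients by duality and combinatorial properties of surjective automata. They write the proof for $D=1$ and note that it extends. One recovers (a) from their characterization by excluding solitons.
* The recent preprint [10] studies diffusion along polynomial times for automata on $\mathbb Z$. I have seen only excerpts of it, and claim no priority for the polynomial case of Corollary 3 below.

Coding theory offers one more route when $D=1$. In characteristic $p$, a polynomial with a nonzero root of multiplicity exactly $k$ has at least $\prod_t(k_t+1)$ terms, where the $k_t$ are the base-$p$ digits of $k$ ([8], [9, Theorem 2]). Applying this at a root of $f$ and counting digits yields (a), with strong quantitative bounds. The work then lies in that inequality, which [9] proves by an induction using derivatives and a splitting of exponents modulo $p$.

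### What is new

The contribution is the proof in Section 2, which to my knowledge is new. It uses only the lowest term of a product, the identity $h(x)^p=h(x^p)$, and the pigeonhole principle. It needs no binomial coefficients, digit statistics, analysis of cancellation, solitons, field extensions or reduction to one dimension.

The simplification comes from comparing two times. We do not look for terms that survive in a given $gf^n$. We look at the lowest term of $gf^n-gf^m$, where no cancellation is possible. The resulting bound is independent of $f$, $g$ and $D$, and this gives the set $J$ directly.

The reduction of (b) to (a) by characters is that of [1], following [6], and we reprove it. The formula for the lowest term of $f^{sp^k}-1$ is a standard fact about one-units in characteristic $p$. Recovering an exponent one $p$-adic digit at a time is familiar from discrete logarithms [11]. None of the cited results is used in the proof.

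## 2. The proof

**Proposition 2.** *Let $f,g\in\Lambda$ with $|f|\ge2$ and $g\ne0$, and let $K,R\ge1$ be integers. Among any $p^K$ consecutive integers $n\ge0$, at most $(pK)^R$ satisfy $|gf^n|\le R$.*

*Proof.* Order the exponents $\mathbb Z^D$ lexicographically. This total order is translation-invariant, so the lowest term of a product is the product of the lowest terms. Dividing $f$ and $g$ by their lowest terms does not change $|gf^n|$. We may therefore assume that
$$g=1+\cdots,\qquad f=1+c\,x^d+\cdots\qquad(c\ne0,\ d>0),$$
where dots stand for higher terms, if any. Let $W(n)\in\mathbb F_p^K$ be the word formed by the coefficients of
$$x^{d},\ x^{pd},\ x^{p^2d},\ \dots,\ x^{p^{K-1}d}$$
in $gf^n$.

Suppose $0<n-m<p^K$, and write $n-m=sp^k$ with $p\nmid s$ and $0\le k<K$. We have $f^s=1+sc\,x^d+\cdots$. Raising an element of $\Lambda$ to the power $p^k$ just multiplies its exponents by $p^k$. Hence
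$$gf^n-gf^m=gf^m\,\big(f^{sp^k}-1\big)=sc\,x^{p^kd}+\cdots .$$
Since $sc\ne0$ in $\mathbb F_p$, we get $W(n)\ne W(m)$. Thus $W$ is injective on any $p^K$ consecutive integers.

If $|gf^n|\le R$, then $W(n)$ has at most $R$ nonzero letters. Such a word is specified by a list of $R$ pairs (position, letter), so there are at most $(pK)^R$ such words. ∎

*Proof of Theorem 1.* List the countably many pairs $(f,g)$ with $|f|\ge2$ and $g\neq0$ as $(f^{(j)},g^{(j)})$, $j=1,2,\dots$. Put
$$J=\Big\{n\ge1:\ \big|g^{(j)}(f^{(j)})^n\big|>\sqrt{\log_pn}\ \text{ for all } j\le\log_pn\Big\}.$$
Given $N$, choose $K$ with $p^{K-1}\le N<p^K$. Apply Proposition 2 on $[0,p^K)$, with $R=\lfloor\sqrt K\rfloor$, to each of the first $K$ pairs. This gives
$$\#\big(\{1,\dots,N\}\setminus J\big)\le K(pK)^{\sqrt K}=p^{o(K)}=N^{o(1)}.$$

(a) Let $\chi=\chi_g$ with $g\ne0$. The pair $(f,g)$ occurs in the list. By (1), for all large $n\in J$,
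$$\operatorname{rank}(\chi\circ F^n)=|gf^n|>\sqrt{\log_pn}.$$

(b) We treat $G$, which includes the linear case $b=0$. Since $G^n(a)=F^na+G^n(0)$, formula (1) gives
$$\big|\widehat{G^n\mu}(g)\big|=\big|\hat\mu(gf^n)\big|.$$
For $g\ne0$, this tends to $0=\hat\lambda(g)$ along $J$, by (a) and harmonic mixing. For $g=0$, the Fourier coefficients of $G^n\mu$ and $\lambda$ both equal $1$. The characters span the functions of finitely many coordinates, and these are dense in $C(X)$. So $G^n\mu\to\lambda$ along $J$. Finally, a bounded sequence that converges along a set of density one converges to the same limit in Cesàro mean. ∎

The proof is complete. The remaining sections are supplements.

## 3. Bernoulli and Markov measures

The applications in [1] are to Bernoulli and Markov measures. To make these self-contained too, we check that such measures are harmonically mixing. The arguments are not new: the first is from [1], and the second is the conditioning argument of [3, §1].

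If a probability vector $\beta$ on $\mathbb F_p$ is not a point mass, then
$$\rho(\beta):=\max_{t\in\mathbb F_p\setminus\{0\}}\Big|\sum_{y\in\mathbb F_p}\beta(y)\,e^{2\pi i ty/p}\Big|<1,$$
because each sum is a nontrivial convex combination of distinct points of the unit circle.

**Bernoulli measures (any $D$).** For $\mu=\beta^{\otimes\mathbb Z^D}$ with $\beta$ not a point mass, independence gives $|\hat\mu(g)|\le\rho(\beta)^{|g|}$.

**Markov measures ($D=1$).** Let $\mu$ be a stationary $r$-step Markov measure whose transition probabilities are all positive. Given $g\neq 0$, choose a subset $S$ of its support that lies in one residue class modulo $r+1$ and has at least $|g|/(r+1)$ elements. Let $I$ be a finite interval containing the support of $g$ with a margin of $r$ sites on each side.

The probability of a word on $I$ is the probability of its first $r$ letters times a product of transition probabilities. The first factor involves no site of $S$, and each other factor involves at most one. So, conditionally on the letters in $I\setminus S$, the letters in $S$ are independent.

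Each of their conditional laws has full support and is determined by the $2r$ neighbouring letters. These laws therefore belong to a finite set that does not depend on $g$. Let $\rho<1$ be the largest value of $\rho(\beta)$ on that set. The conditional expectation of $\chi_g$ has modulus at most $\rho^{\#S}$, and averaging gives
$$|\hat\mu(g)|\le\rho^{|g|/(r+1)}.$$

Thus Theorem 1(b) applies to both classes.

## 4. Further consequences

**An exact distribution.** There are exactly $p^K$ words of length $K$, so $W$ maps any $p^K$ consecutive times *bijectively* onto $\mathbb F_p^K$. For a uniformly random time in such an interval, the $K$ chosen coefficients are therefore independent and uniform.

For example, take $p=2$, $K=2$, $f=1+x+x^2$ and $g=1+x$. Then $W(n)$ records the coefficients of $x$ and $x^2$:

| $n$ | $gf^n$ | $W(n)$ |
|---|---|---|
| 0 | $1+x$ | $(1,0)$ |
| 1 | $1+x^3$ | $(0,0)$ |
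| 2 | $1+x+x^2+x^3+x^4+x^5$ | $(1,1)$ |
| 3 | $1+x^2+x^3+x^4+x^5+x^7$ | $(0,1)$ |

**The size of the exceptional set.** For fixed $R$, Proposition 2 shows that any interval of length $N\ge2$ contains $O_{p,R}((\log N)^R)$ times with $|gf^n|\le R$. No fixed power of $\log N$ works for all $R$. Indeed, there are $\binom Kr$ integers $n<p^K$ that are sums of $r$ distinct powers of $p$, and each satisfies $|gf^n|\le|g|\,|f|^r$.

**Sparse sequences of times.** Both $W(n)$ and $W(n+p^K)$ equal the one word missing from $W(n+1),\dots,W(n+p^K-1)$. So $W$ has period $p^K$, and therefore
$$\{n:|gf^n|\le R\}\ \text{ meets at most }(pK)^R\text{ residue classes modulo }p^K.\tag{2}$$

**Corollary 3.** *Let $t_j$ be the $j$-th prime, or let $t_j=P(j)$ for a nonconstant $P\in\mathbb Z[t]$ that is nonnegative on the positive integers. For every nontrivial $F$ and every harmonically mixing $\mu$ on $X$,*
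$$\frac1N\sum_{j=1}^NF^{t_j}\mu\longrightarrow\lambda .$$

*Proof.* We first find constants $C,\alpha>0$ such that, for all $K\ge1$ and $b\in\mathbb Z$, the set $\{j:t_j\equiv b \pmod{p^K}\}$ has upper density at most $Cp^{-\alpha K}$.

By the prime number theorem for arithmetic progressions, the primes are equidistributed among the $p^{K-1}(p-1)$ reduced classes modulo $p^K$. So for primes we may take $C=2$ and $\alpha=1$.

If $P$ has degree $e$ and leading coefficient $\ell$, factor $P(t)-b=\ell\prod_{i=1}^e(t-\theta_i)$ over $\overline{\mathbb Q}_p$. If $p^K$ divides $P(j)-b$, then $v_p(j-\theta_i)\ge\kappa:=(K-v_p(\ell))/e$ for some $i$. Two integers $j,j'$ that satisfy this for the same $i$ have $v_p(j-j')\ge\kappa$. So the upper density is at most $e\,p^{-\kappa}$, which has the required form with $\alpha=1/e$.

Now fix $g\ne0$ and $R$. By (2), the set $\{j:|gf^{t_j}|\le R\}$ has upper density at most $C(pK)^Rp^{-\alpha K}$ for every $K$, so it has density zero. Harmonic mixing then gives $\frac1N\sum_{j\le N}|\hat\mu(gf^{t_j})|\to0$. We conclude by (1), as in Theorem 1(b). ∎
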